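\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dt}{\Delta t}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm TV}}
\newcommand{\wick}[1]{{:}#1{:}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Infinite-order sampling of the invariant distribution of singular parabolic SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit integrator for parabolic semilinear SPDEs driven by space-time white noise whose error in total variation is ${\rm O}(\exp(-c\Dt^{-\theta}))$, hence of every order. The bound holds for the invariant distribution and, uniformly in time, for the law of the solution, with constants independent of the spatial cutoff. A step costs on average less than one evaluation of the nonlinearity and involves no derivative, weight or rejection. The nonlinearity may be distribution-valued, and neither gradient structure nor convexity is needed. The result covers renormalized equations in dimension two, including the $P(\Phi)_2$ models and non-gradient cubic systems. For bounded drifts, the rate at a fixed time is optimal up to a logarithm in the exponent, and in dimension two no exact method has a cost bounded in the cutoff.
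\end{abstract}

\maketitle

\section{Introduction}

This article is about sampling the invariant distribution $\mu_\star$ of a stochastic evolution equation
\begin{equation}\label{eq:spde}
dX(t)=AX(t)dt+F(X(t))dt+dW(t),
\end{equation}
where $A$ is a negative self-adjoint operator and $W$ is a cylindrical Wiener process. Our main example is the renormalized reaction-diffusion system
\begin{equation}\label{eq:2d}
\partial_tx=(\Delta-1)x+\wick{f}(x)+\dot W,\qquad t>0,\quad\zeta\in\T^2,
\end{equation}
where $x(t,\zeta)$ has $d$ components and $\wick{f}$ is the Wick-ordered version of a polynomial map $f:\R^d\to\R^d$. Here $Q=(-A)^{-1}$ is not trace-class, the solution is only a distribution, and the equation is defined by removing a spectral cutoff $K$. For $d=1$, $\mu_\star$ is the $P(\Phi)_2$ measure. For $d\ge2$, the map $f$ need not be a gradient, and then no formula for $\mu_\star$ is available.

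An integrator has order $q$ for the invariant distribution if its own invariant distribution $\mu^{\Dt}$ is within ${\rm O}(\Dt^q)$ of $\mu_\star$. The roughness of the noise makes high order hard to reach even in dimension one, where the linear implicit Euler scheme has weak order $1/2$. After a first attempt in \cite{BV}, Br\'ehier, Busnot Laurent, Debussche and Vilmart \cite{BBDV} obtained orders $1$ and $2$ by preconditioning the dynamics. Their analysis needs a trace-class $Q$, a smooth gradient nonlinearity whose Lipschitz constant is below the first eigenvalue of $-A$, and smooth test functions. They also show that several natural schemes do not converge in total variation. In that distance, order $1/2$ is obtained in \cite{B25}. For pathwise approximation in dimension one, order $1$ in time is proved in \cite{DGK,AGK}.

Less is known for \eqref{eq:2d}. In the scalar case, the equation was solved in \cite{DD}, and exponential convergence to equilibrium is proved in \cite{TW,BD}. The numerical results we know of are algebraic strong rates on bounded time intervals, in negative Besov norms \cite{MZ,MWY}. We are not aware of a rate in total variation, or of a rate for the invariant distribution, for any time discretization of \eqref{eq:2d}.

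Our main result shows that there is no order barrier in time, even for these singular equations.

\begin{theo}\label{theo:intro}
Let $f$ be a polynomial map of degree at least $3$ whose leading homogeneous part $\bar f$ satisfies $\bar f(u)\cdot u<0$ for $u\ne0$. Assume either that $d=1$, or that $f$ is cubic and $(\bar f(u)-\bar f(u'))\cdot(u-u')\le0$ for all $u,u'$. There exist $C,c,\theta>0$ such that, for every cutoff $K$ and every $\Dt\in(0,1]$, the integrator of Section~\ref{sec:scheme} applied to the Galerkin approximation of \eqref{eq:2d} is ergodic and
\[
\tv{\mu^{K,\Dt}-\mu_\star^K}\le C\exp(-c\Dt^{-\theta}).
\]
If the integrator and the equation both start from the Gaussian free field, the same bound holds between their laws, uniformly in time.
\end{theo}

A sample with error $\varepsilon$ in total variation thus costs a power of $\log(1/\varepsilon)$ evaluations of the nonlinearity, whatever the cutoff. The theorem is a case of an abstract result, Theorem~\ref{theo:main}, which also covers the equations of \cite{BBDV} without gradient structure or smoothness.

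The integrator is simple. Each step is split into a few substeps of random length, generated \emph{backward} from the end of the step. A substep is an exact step of the linear equation, except that the sign of the Gaussian increment is chosen by a coin whose bias is linear in $F$. If probabilities were allowed to leave $[0,1]$, this procedure would reproduce the law of \eqref{eq:spde} exactly. The only errors come from clipping the bias and from taming very large values of $F$. Both are exponentially rare.

Two ingredients come from earlier work. Expansions around a Gaussian process on a random grid underlie the unbiased estimators of \cite{BK,AK,HTT}; see \cite{FLR} for an infinite-dimensional expansion. Those methods produce signed weights, not samples. Encoding a drift in the sign of a symmetric increment is the idea of the Barker proposal \cite{LZ} and of the skew-symmetric schemes of \cite{ILNVZ}, which have weak order one. The new observation is that, on a suitable renewal grid, the weights can be realized as sign changes. In finite dimension, rejection sampling gives exact \cite{BR,BJL} or highly accurate \cite{CCDR,CCRZ} algorithms, whose cost bounds for smooth drifts depend on the dimension. When $\mu_\star$ has a known density, Metropolis corrections are also available \cite{HSV}, but they do not apply to non-gradient systems.

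The article is organized as follows. Section~\ref{sec:setting} gives the assumptions. Section~\ref{sec:mixing} proves exponential mixing uniformly in the cutoff, in a form that survives the taming of $F$. Section~\ref{sec:scheme} introduces the integrator and contains the error analysis. The assumptions are checked for \eqref{eq:2d} and for two further classes in Section~\ref{sec:examples}. Lower bounds are proved in Section~\ref{sec:lower}. We do not optimize $\theta$, and we prove convergence as $K\to\infty$ without a rate. The $\Phi^4_3$ equation is too singular for our assumptions.

\section{Setting}\label{sec:setting}

Let $(e_k)_{k\ge1}$ be an orthonormal basis of a real Hilbert space $H$, with $-Ae_k=\lambda_ke_k$ and $0<\lambda_1\le\lambda_2\le\dots$. We only assume that $\sum_k\lambda_k^{-1-\alpha}<\infty$ for some $\alpha\ge0$. Set
\[
|x|_r^2=\sum_k\lambda_k^r\langle x,e_k\rangle^2,\qquad |x|=|x|_0,\qquad\|x\|=|x|_{-\alpha}.
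\]
Let $H^K$ be an increasing sequence of finite-dimensional spaces, spanned by the first eigenvectors and exhausting them, and let $\pi^K$ be the projection on $H^K$. Given Borel maps $F^K:H^K\to H^K$, we study
\begin{equation}\label{eq:galerkin}
dX(t)=AX(t)dt+F^K(X(t))dt+\pi^KdW(t).
\end{equation}
The index $K$ is omitted from now on. \emph{The constants $C,c,\theta>0$ may change from line to line, but never depend on $K$ or $\Dt$.} Kernels act on measures from the right. The norm $\tv{\cdot}$ is the total mass of a signed measure, and $\mathcal W_2$ is the quadratic Wasserstein distance for $|\cdot|$.

For $F=0$, the invariant distribution is $\nu=\mathcal N(0,Q/2)$ and the transition kernel is $R_t(x,\cdot)=\mathcal N(e^{tA}x,Q_t)$, where $Q_t=\int_0^te^{2rA}dr$. Set $\Gamma_t=Q_t^{-1/2}e^{tA}$. Fix $s\in[0,1)$ and let $\beta=(1-s)/2$. From $y^re^{-y}\le1$ for $0\le r\le1$, and $2y/(e^{2y}-1)\le e^{-y}$, one gets
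\begin{equation}\label{eq:smooth}
\begin{aligned}
|e^{tA}b|&\le t^{-s/2}|b|_{-s},&\qquad |e^{tA}b|_1&\le t^{\beta-1}|b|_{-s},\\
|\Gamma_tb|&\le t^{\beta-1}|b|_{-s},&\qquad|\Gamma_tb|&\le t^{-1/2}e^{-\lambda_1t/2}|b|.
\end{aligned}
\end{equation}

\begin{defi}
A family of nonnegative random variables is \emph{moderate} if there are $C,m>0$ such that each member $\xi$ satisfies $\|\xi\|_{L^p}\le Cp^m$ for all $p\ge1$. Equivalently, there are $C,\theta>0$ such that $\PP(\xi>r)\le C\exp(-r^\theta)$ for all $r\ge0$. The families below are always indexed by $K$ as well.
\end{defi}

By the H\"older and Minkowski inequalities, this property is preserved by sums, products, positive powers and weighted time averages.

\begin{ass}\label{ass:F}
There exist $\kappa\in[0,1)$, $m\ge1$ and functions $\Phi:H^K\to[1,\infty)$, moderate under $\nu$, such that for all $z,v\in H^K$,
\begin{align}
|F(z+v)|_{-s}&\le\Phi(z)(1+|v|_1)^m,\label{eq:growth}\\
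\langle F(z+v),v\rangle&\le\kappa|v|_1^2+\Phi(z).\label{eq:energy}
\end{align}
\end{ass}

Taking $z=0$ shows that $F$ is locally bounded and that $\langle Ax+F(x),x\rangle$ is bounded above. Hence \eqref{eq:galerkin} has a global weak solution, unique in law, which defines a Markov semigroup $P_t$; see \cite{SV}. The following observation is essential:
\begin{equation}\label{eq:damp}
\text{if $\chi:H^K\to[0,1]$ is Borel, then $\chi F$ satisfies Assumption~\ref{ass:F} with the same $\kappa,m,\Phi$.}
\end{equation}

\begin{ass}\label{ass:tail}
If $X(0)$ has law $\nu$, the family $|F(X(t))|_{-s}$, $t\ge0$, is moderate.
\end{ass}

Both assumptions concern the equation only. No a priori bound on the numerical solution is assumed.

\section{Exponential mixing, uniformly in the cutoff}\label{sec:mixing}

Given a random pair $(x,z)$, let $X$ solve \eqref{eq:galerkin} from $x$, and let $Z$ solve the linear equation from $z$ with the same noise. Then $V=X-Z$ satisfies $V'=AV+F(Z+V)$. By \eqref{eq:energy},
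\begin{equation}\label{eq:dV}
\frac{d}{dt}|V|^2\le-2(1-\kappa)|V|_1^2+2\Phi(Z).
\end{equation}
With $\gamma=(1-\kappa)\lambda_1$, this gives
\begin{equation}\label{eq:V}
|V(t)|^2\le e^{-2\gamma t}|V(0)|^2+2\int_0^te^{-2\gamma(t-r)}\Phi(Z(r))dr.
\end{equation}

\begin{propo}\label{propo:mixing}
Under Assumption~\ref{ass:F}, equation \eqref{eq:galerkin} has a unique invariant distribution $\mu_\star$, and for every initial law $\rho$,
\[
\tv{\rho P_t-\mu_\star}\le C\bigl(1+\mathcal W_2(\rho,\nu)\bigr)e^{-ct}.
\]
The constants depend only on $\lambda_1,s,\kappa,m$ and the moment bounds of $\Phi$.
\end{propo}

Girsanov's theorem cannot remove $F$ with uniform bounds, since $|F|$ may diverge with $K$. As in \cite{MS}, we cancel only the effect of $F$ at the final time. Here this is done with a feedback control.

\begin{proof}
\emph{Step 1: a stable class of laws.}
Suppose that $z$ has a density $g\in L^2(\nu)$. Then $Z(t)$ has density $R_tg$, and
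\begin{equation}\label{eq:OU}
\|R_tg-1\|_{L^2(\nu)}\le e^{-\lambda_1t}\|g\|_{L^2(\nu)},\qquad\E\,\Phi(Z(t))^p\le\|g\|_{L^2(\nu)}\|\Phi^p\|_{L^2(\nu)}.
\end{equation}
Fix a constant $L\ge16\|\Phi\|_{L^2(\nu)}/\gamma$. By \eqref{eq:V},
\begin{equation}\label{eq:EV}
\E|V(t)|^2\le e^{-2\gamma t}\E|V(0)|^2+\frac L{16}\|g\|_{L^2(\nu)}.
\end{equation}
Let $\mathcal C$ be the set of laws of $x$, as $(x,z)$ ranges over the pairs with $\|g\|_{L^2(\nu)}\le4$ and $\E|x-z|^2\le L$. Fix $T\ge2$ such that
\[
e^{-2\gamma T}\le\tfrac14,\qquad4e^{-\lambda_1T}\le\tfrac1{16},\qquad e^{-\lambda_1(T-1)/2}\sqrt{2L}\le\tfrac1{16}.
\]
For such a pair, $\|R_Tg\|_{L^2(\nu)}\le2$ and $\E|V(T)|^2\le L/2$. Reweighting $(X(T),Z(T))$ by a density bounded by $2$ shows that
\begin{equation}\label{eq:stable}
\text{if $\rho\in\mathcal C$, every probability measure $\rho_1\le2\rho P_T$ belongs to $\mathcal C$.}
\end{equation}

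\emph{Step 2: a lower bound.} We claim that there is $c_0\in(0,\frac12]$ such that
\begin{equation}\label{eq:minor}
\rho P_T(B)\ge c_0\qquad\text{whenever $\rho\in\mathcal C$ and $\nu(B)\ge\tfrac12$.}
\end{equation}
Take a pair associated with $\rho$. Integrating \eqref{eq:dV} gives a deterministic $t_1\in[0,1]$ with $\E|V(t_1)|_1^2\le C$. Moreover $\E|V(t_1)|^2\le2L$ by \eqref{eq:EV}. Let $q\ge2$ and $\Lambda>0$ be constants to be chosen. For $t_1\le t<T$, set
\[
D(t)=\int_{t_1}^t\Bigl(\frac{T-t}{T-r}\Bigr)^qe^{(t-r)A}F(X(r))dr,\qquad u(t)=\frac{qD(t)}{T-t},
\]
so that $D'=AD+F(X)-u$. Set $u=0$ before $t_1$. Let $S$ be the first time at which $\int_0^t|u|^2dr=\Lambda$, with $S=T$ if there is no such time before $T$.

By Girsanov's theorem, $\tilde W(t)=\pi^KW(t)+\int_0^{t\wedge S}u\,dr$ is a Wiener process under a measure $\tilde\PP$ which agrees with $\PP$ up to time $t_1$ and satisfies $\E(d\tilde\PP/d\PP)^2\le e^\Lambda$. Let $\tilde Z$ solve the linear equation from $z$ with noise $\tilde W$. Then
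\begin{equation}\label{eq:decomp}
X(t)=\tilde Z(t)+e^{(t-t_1)A}V(t_1)+D(t),\qquad t_1\le t<S.
\end{equation}
Let $p=2/\beta$, with conjugate exponent $p'$. By \eqref{eq:OU} and Markov's inequality, there is $L_1$, independent of $q$ and $\Lambda$, such that the event
\[
\Omega_0=\bigl\{|V(t_1)|_1\le L_1,\ \|\Phi(\tilde Z)\|_{L^p(0,T)}\le L_1\bigr\}
\]
satisfies $\tilde\PP(\Omega_0)\ge7/8$.

On $\Omega_0$, consider $t<S$ such that $|D|_1\le1$ on $[t_1,t]$. By \eqref{eq:growth} and \eqref{eq:decomp}, the $L^p(t_1,t)$ norm of $|F(X)|_{-s}$ is at most $L_2=L_1(2+L_1)^m$. Using \eqref{eq:smooth}, H\"older's inequality and the substitution $t-r=(T-t)y$, we obtain
\begin{align*}
|D(t)|_1&\le L_2(T-t)^{\beta/2}\,\bigl\|y^{\beta-1}(1+y)^{-q}\bigr\|_{L^{p'}(0,\infty)},\\
|u(t)|&\le qL_2(T-t)^{-(1-\beta)/2}\,\bigl\|y^{-s/2}(1+y)^{-q}\bigr\|_{L^{p'}(0,\infty)}.
\end{align*}
Both norms are finite, and the first tends to $0$ as $q\to\infty$. Choose $q$ so that the first bound is at most $1/2$. By continuity, both bounds then hold on all of $[t_1,S)$. The second bound is square integrable on $(0,T)$, and we choose $\Lambda$ larger than the integral of its square. Then $S=T$ and $D(t)\to0$ as $t\to T$. Therefore
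\[
X(T)=\tilde X:=\tilde Z(T)+e^{(T-t_1)A}V(t_1)\qquad\text{on }\Omega_0.
\]

Under $\tilde\PP$, conditionally on the past at time $t_1$, the variables $\tilde X$ and $\tilde Z(T)$ are Gaussian with covariance $Q_{T-t_1}$. Their conditional laws are at distance at most $|\Gamma_{T-t_1}V(t_1)|$ in total variation. By \eqref{eq:smooth} and the choice of $T$, this has expectation at most $1/16$. By \eqref{eq:OU}, the law of $\tilde Z(T)$ is within $1/16$ of $\nu$. Hence $\tilde\PP(X(T)\in B)\ge\frac12-\frac18-\frac18=\frac14$. The Cauchy--Schwarz inequality gives \eqref{eq:minor} with $c_0=e^{-\Lambda}/16$.

\emph{Step 3: conclusion.}
Let $\rho,\rho'\in\mathcal C$, and let $B$ be a Hahn set of $\rho P_T-\rho'P_T$. Either $B$ or its complement has $\nu$-measure at least $1/2$. By \eqref{eq:minor}, $\rho P_T$ and $\rho'P_T$ thus have a common part of mass $c_0$. Removing it gives
\[
\rho P_T-\rho'P_T=(1-c_0)(\rho_1-\rho_1'),
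\]
where $\rho_1,\rho_1'\in\mathcal C$ by \eqref{eq:stable}. By induction, $\tv{\rho P_{jT}-\rho'P_{jT}}\le2(1-c_0)^j$.

By \eqref{eq:EV} with $g=1$, an arbitrary law $\rho$ satisfies $\rho P_t\in\mathcal C$ for $t\ge C\log(2+\mathcal W_2(\rho,\nu))$. After decreasing $c$, we get for all $\rho,\rho'$
\[
\tv{\rho P_t-\rho'P_t}\le C\bigl(1+\mathcal W_2(\rho,\nu)+\mathcal W_2(\rho',\nu)\bigr)e^{-ct}.
\]
Since $\mathcal W_2(\nu P_r,\nu)^2\le L$ for all $r$, the family $\nu P_t$ is Cauchy in total variation. Its limit $\mu_\star$ is invariant and satisfies the stated bound. It is unique because $\mathcal W_2(\delta_x,\nu)<\infty$ for every $x\in H^K$.
\end{proof}

\section{An integrator of infinite order}\label{sec:scheme}

\subsection{Construction}

Let $\Dt\in(0,1]$ and $t_n=n\Dt$. Given a level $M>0$, define the tamed drift
\[
G(x)=\frac{F(x)}{\max(1,|F(x)|_{-s}/M)}.
\]
Unless stated otherwise, $M=\Dt^{-\beta/2}$. Set
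\[
w(t)=\exp\Bigl(-\frac12\Bigl(\frac t{\Dt}\Bigr)^\beta\Bigr),\qquad\vartheta=\frac{2\Dt^\beta}\beta,\qquad a(t)=-\frac{w(t)}{w'(t)}=\vartheta\,t^{1-\beta}.
\]
The function $w$ is chosen so that $a$ cancels the singularity of $\Gamma_t$. Indeed, by \eqref{eq:smooth},
\begin{equation}\label{eq:key}
|a(t)\Gamma_tb|\le\vartheta|b|_{-s}\qquad\text{for all }t>0.
\end{equation}
Write $[y]=\max(-1,\min(y,1))$. The step $Y_n\mapsto Y_{n+1}$ uses independent standard Gaussian vectors $\xi_j$ in $H^K$ and independent standard exponential variables $E_j$.

\begin{enumerate}
\item Set $\tau_j=\Dt(2E_j)^{1/\beta}$ for $j\ge1$, so that $\PP(\tau_j>t)=w(t)$. Let $N\ge0$ be the largest integer with $\tau_1+\dots+\tau_N<\Dt$, and set $\tau_0=\Dt-\tau_1-\dots-\tau_N$.
\item Set $y=e^{\tau_0A}Y_n+Q_{\tau_0}^{1/2}\xi_0$.
\item For $j=N,N-1,\dots,1$, in this order, draw a sign $\sigma_j$ with
\[
\PP(\sigma_j=\pm1\mid y,\tau_j,\xi_j)=\frac12\Bigl(1\pm\bigl[a(\tau_j)\langle\Gamma_{\tau_j}G(y),\xi_j\rangle\bigr]\Bigr),
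\]
and replace $y$ by $e^{\tau_jA}y+\sigma_jQ_{\tau_j}^{1/2}\xi_j$.
\item Set $Y_{n+1}=y$.
\end{enumerate}

We denote by $\Psi$ the transition kernel of $(Y_n)$. All the operators above are diagonal in the basis $(e_k)$. A step uses $N$ evaluations of $F$, and
\begin{equation}\label{eq:N}
\PP(N\ge j)\le(1-e^{-1/2})^j,\qquad\E N\le e^{1/2}-1<1.
\end{equation}

Let $\Pi_\tau$ be the kernel of one substep of length $\tau$ in (3). Since $[\,\cdot\,]$ is odd, for $\xi$ standard Gaussian and $\varphi$ bounded,
\begin{equation}\label{eq:Pi}
\Pi_\tau\varphi(x)=\E\Bigl[\varphi\bigl(e^{\tau A}x+Q_\tau^{1/2}\xi\bigr)\bigl(1+[a(\tau)\langle\Gamma_\tau G(x),\xi\rangle]\bigr)\Bigr].
\end{equation}
Let $\Pi_\tau^\star$ be the signed kernel given by the same formula with $F$ in place of $G$ and without clipping.

\subsection{Error analysis at finite time}

The exact solution satisfies the following renewal identity.

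\begin{lemma}\label{lem:renewal}
Let $\rho_t=\Law X(t)$, and assume that $\sup_{r\le t}\E|F(X(r))|_{-s}<\infty$. Then
\begin{equation}\label{eq:renewal}
\rho_t=w(t)\,\rho_0R_t+\int_0^t\rho_{t-\tau}\Pi_\tau^\star\,(-w'(\tau))\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:key}, the right-hand side is a finite signed measure, so it suffices to compare Fourier transforms. Fix $\ell\in H^K$. The Fourier transform of $R_\tau(x,\cdot)$ is
\[
\varphi_\tau(x)=\exp\bigl(i\langle x,e^{\tau A}\ell\rangle-\tfrac12\langle Q_\tau\ell,\ell\rangle\bigr).
\]
Gaussian integration by parts shows that the Fourier transform of $\Pi_\tau^\star(x,\cdot)$ is
\[
\varphi_\tau(x)\bigl(1+ia(\tau)\langle F(x),e^{\tau A}\ell\rangle\bigr).
\]
Apply It\^o's formula to $r\mapsto w(t-r)\varphi_{t-r}(X(r))$. Since $\varphi_\tau$ solves the Kolmogorov equation of the linear problem, the drift is, with $\tau=t-r$,
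\[
\varphi_\tau(X(r))\bigl(-w'(\tau)+iw(\tau)\langle F(X(r)),e^{\tau A}\ell\rangle\bigr).
\]
The stochastic integral has a bounded integrand. Take expectations and use $w=-aw'$ and $w(0)=1$.
\end{proof}

\begin{theo}\label{theo:finite}
Let Assumption~\ref{ass:F} hold, let $M>0$ be arbitrary, and let $Y_0$ and $X(0)$ have the same law. Then
\[
\tv{\Law Y_n-\Law X(t_n)}\le n\Bigl(2\vartheta^2M^2e^{-1/(2\vartheta^2M^2)}+\vartheta\sup_{t\le t_n}\E\bigl(|F(X(t))|_{-s}-M\bigr)_+\Bigr).
\]
\end{theo}

\begin{proof}
Call $\delta$ the quantity in parentheses, which we may assume finite. If $y\sim\mathcal N(0,\sigma^2)$, then
\[
\E\bigl|y-[y]\bigr|\le2\int_1^\infty e^{-r^2/(2\sigma^2)}dr\le2\sigma^2e^{-1/(2\sigma^2)}.
\]
We have $|G|_{-s}\le M$ and $|F-G|_{-s}=(|F|_{-s}-M)_+$. Thus \eqref{eq:key} and \eqref{eq:Pi} give
\begin{equation}\label{eq:defect}
\tv{\rho_r\Pi_\tau^\star-\rho_r\Pi_\tau}\le\delta\qquad\text{for all $r\le t_n$ and $\tau>0$.}
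\end{equation}

For $t\le\Dt$, let $\tilde\rho_t$ be the law produced by (1)--(4) from $\rho_0$, when the grid fills $[0,t]$ instead of $[0,\Dt]$ and $w$ is unchanged. The variable $\tau_1$ is the length of the \emph{last} substep. Conditioning on it gives
\[
\tilde\rho_t=w(t)\,\rho_0R_t+\int_0^t\tilde\rho_{t-\tau}\Pi_\tau\,(-w'(\tau))\,d\tau.
\]
Subtract this from \eqref{eq:renewal}. Since $\Pi_\tau$ is a Markov kernel, $\bar e=\sup_{t\le\Dt}\tv{\rho_t-\tilde\rho_t}$ satisfies $\bar e\le(1-e^{-1/2})(\bar e+\delta)$. Hence $\bar e\le\delta$.

The same argument, started at time $t_j$, gives $\tv{\rho_{t_{j+1}}-\rho_{t_j}\Psi}\le\delta$ for $j<n$. We conclude with the identity
\[
\rho_{t_n}-\rho_0\Psi^n=\sum_{j<n}(\rho_{t_{j+1}}-\rho_{t_j}\Psi)\Psi^{n-1-j}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:bounded}
If $|F|\le M$, take $s=0$ and this value of $M$. The error at time $T=t_n$ is then at most $32M^2T\exp(-1/(32M^2\Dt))$, for every Borel drift and in every dimension.
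\end{remark}

\subsection{Ergodicity and bias for the invariant distribution}

\begin{theo}\label{theo:main}
Let Assumptions~\ref{ass:F} and~\ref{ass:tail} hold, and let $M=\Dt^{-\beta/2}$. There exist $C,c,\theta>0$ such that the following holds for all $K$ and all $\Dt\in(0,1]$. The chain $(Y_n)$ has a unique invariant distribution $\mu^{\Dt}$, its law converges to $\mu^{\Dt}$ in total variation from every initial point, and
\begin{equation}\label{eq:bias}
\tv{\mu^{\Dt}-\mu_\star}\le C\exp(-c\Dt^{-\theta}).
\end{equation}
If $Y_0$ and $X(0)$ have law $\nu$, then for all $n\ge0$,
\begin{align}
\tv{\Law Y_n-\Law X(t_n)}&\le C\exp(-c\Dt^{-\theta}),\label{eq:uniform}\\
\tv{\Law Y_n-\mu_\star}&\le Ce^{-ct_n}+C\exp(-c\Dt^{-\theta}).\label{eq:total}
\end{align}
In particular, an error $\varepsilon\le1/2$ in \eqref{eq:total} is reached with at most $C\log^{1+1/\theta}(1/\varepsilon)$ evaluations of $F$ on average.
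\end{theo}

\begin{proof}
Write $\omega$ for any quantity bounded by $C\exp(-c\Dt^{-\theta})$. Such a bound absorbs any power of $1/\Dt$. Since $\vartheta M=2\Dt^{\beta/2}/\beta$, the first term in the parentheses of Theorem~\ref{theo:finite} is $\omega$.

\emph{Step 1: a crude moment bound.}
Whatever the signs, $Y_{n+1}-e^{\Dt A}Y_n$ is a sum of $N+1$ terms of the form $\pm e^{rA}Q_{\tau_j}^{1/2}\xi_j$ with $r\ge0$. Since $Q_\tau\le Q/2$ and $\sum_k\lambda_k^{-1-\alpha}<\infty$, \eqref{eq:N} gives
\[
\E\bigl[\|Y_{n+1}\|\bigm|Y_n\bigr]\le e^{-\lambda_1\Dt}\|Y_n\|+C.
\]
Considering the event $N=0$ shows that $\Psi\ge e^{-1/2}R_{\Dt}$. Thus $\Psi(x,\cdot)$ dominates a fixed nonzero measure when $x$ ranges over any ball of $H^K$. By Harris' theorem \cite{HM}, these two properties imply that there is a unique invariant distribution, that it has a finite first moment, and that the chain converges to it. Moreover,
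\begin{equation}\label{eq:crude}
\int\|x\|\,d\rho(x)\le\frac C{\Dt}\qquad\text{for $\rho=\mu^{\Dt}$ and for $\rho=\nu\Psi^n$, $n\ge0$.}
\end{equation}

\emph{Step 2: comparison with the tamed equation.}
Let $\bar P_t$ be the semigroup of \eqref{eq:galerkin} with drift $G$. By \eqref{eq:damp}, Proposition~\ref{propo:mixing} applies to it, with constants independent of $\Dt$. Let $\bar\mu$ be its invariant distribution. Couple the solution from $x$ with a stationary solution $Z$ of the linear equation. Their difference at time $1$ is
\[
e^A(x-Z(0))+\int_0^1e^{(1-r)A}G(X(r))\,dr.
\]
By \eqref{eq:smooth}, it follows that $\mathcal W_2(\delta_x\bar P_1,\nu)\le C(1+\|x\|+M)$.

The drifts $F$ and $G$ define the same integrator. Applying Theorem~\ref{theo:finite} with drift $G$, we get $\tv{\delta_x\Psi^n-\delta_x\bar P_{t_n}}\le n\omega$, uniformly in $x$. Take $n_\star=\lceil\Dt^{-2}\rceil$, so that $t_{n_\star}\ge1/\Dt$. Then
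\[
\tv{\delta_x\Psi^{n_\star}-\bar\mu}\le n_\star\omega+C(1+\|x\|+M)e^{-c/\Dt}\le(1+\|x\|)\,\omega.
\]
Integrating against the measures in \eqref{eq:crude} yields
\begin{equation}\label{eq:mubar}
\tv{\mu^{\Dt}-\bar\mu}\le\omega,\qquad\sup_{n\ge n_\star}\tv{\nu\Psi^n-\bar\mu}\le\omega.
\end{equation}

\emph{Step 3: comparison with the original equation.}
Let $X(0)$ have law $\nu$. Assumption~\ref{ass:tail} gives $\sup_t\E(|F(X(t))|_{-s}-M)_+\le\omega$. By Theorem~\ref{theo:finite}, \eqref{eq:uniform} holds for $n\le n_\star$. By Proposition~\ref{propo:mixing}, $\tv{\nu P_{t_n}-\mu_\star}\le\omega$ for $n\ge n_\star$. Combining these two facts with \eqref{eq:mubar} at $n=n_\star$ gives $\tv{\bar\mu-\mu_\star}\le\omega$. Now \eqref{eq:mubar} implies \eqref{eq:bias}, and also \eqref{eq:uniform} for $n\ge n_\star$. Finally, \eqref{eq:total} follows from \eqref{eq:uniform} and Proposition~\ref{propo:mixing}. For the cost, take $t_n$ and $\Dt^{-\theta}$ of order $\log(1/\varepsilon)$ and use \eqref{eq:N}.
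\end{proof}

\subsection{Removing the cutoff}

Let $\nu^\infty=\mathcal N(0,Q/2)$ on the completion of $H$ for $\|\cdot\|$. For a law $\rho$ on $H^K$, let $\widehat\rho$ be obtained by adding the remaining modes, independently, with their law under $\nu^\infty$.

\begin{cor}\label{cor:limit}
In addition to Assumptions~\ref{ass:F} and~\ref{ass:tail}, suppose that $F^K\circ\pi^K$ is Cauchy in $\nu^\infty$-probability for $|\cdot|_{-s}$. Then $\widehat{\mu_\star^K}$ converges in total variation to a probability measure $\mu_\star^\infty$. Consequently,
\[
\limsup_{K\to\infty}\tv{\widehat{\mu^{K,\Dt}}-\mu_\star^\infty}\le C\exp(-c\Dt^{-\theta}).
\]
\end{cor}

\begin{proof}
By \eqref{eq:total}, it suffices to show that $\widehat{\Law Y_n^K}$ is Cauchy, for fixed $n$ and $\Dt$ and for $Y_0^K\sim\nu^K$. Let $K<K'$. By \eqref{eq:Pi}, the integrator on $H^{K'}$ with drift $G^K\circ\pi^K$ evolves the modes of $H^K$ as $Y^K$ does. It leaves the other modes independent of these and stationary.

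Condition on the grid, and let $J$ be its total number of sign choices. Since $\Pi_\tau\le2R_\tau$, all intermediate laws are bounded by $2^J\nu^{K'}$. By \eqref{eq:key} and telescoping, the two conditional output laws are at distance at most
\[
J2^J\vartheta\int\bigl|G^K\circ\pi^K-G^{K'}\circ\pi^{K'}\bigr|_{-s}\,d\nu^\infty.
\]
This tends to $0$ as $K,K'\to\infty$, because taming is a bounded Lipschitz map. The distance is also at most $2$, so dominated convergence with respect to the grid concludes the proof.
\end{proof}

\section{Applications}\label{sec:examples}

\subsection{Renormalized equations in dimension two}

Let $H=L^2(\T^2;\R^d)$, with $\T^2=(\R/\mathbb Z)^2$ and $A=\Delta-1$. Let $H^K$ consist of the trigonometric polynomials with frequencies $|k|\le K$. Under $\nu$, the components of $z$ are independent with covariance $C_K(\zeta-\zeta')$. For a polynomial $g$ on $\R^d$, set $\wick g=\exp(-\frac12C_K(0)\Delta_{\R^d})g$. The Galerkin approximation of \eqref{eq:2d} is \eqref{eq:galerkin} with
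\[
F(x)=\pi^K\wick f(x).
\]
Let $n$ be the degree of $f$. Taylor's formula reads, with multi-indices $\mathbf j$,
\begin{equation}\label{eq:taylor}
\wick f(z+v)=\bar f(v)+\sum_{|\mathbf j|<n}\Xi_{\mathbf j}(z)\,v^{\mathbf j},\qquad\Xi_{\mathbf j}=\frac{\wick{\partial^{\mathbf j}f}}{\mathbf j!}.
\end{equation}

Let $W^{\eta,p}$ denote the Bessel potential spaces and $H^\eta=W^{\eta,2}$. We use three classical facts.

(F1) For $0\le\eta\le1$ and $p,p_1,p_2\in(1,\infty)$ with $1/p\ge1/p_1+1/p_2$,
\[
\|gh\|_{W^{\eta,p}}\le C\|g\|_{W^{\eta,p_1}}\|h\|_{W^{\eta,p_2}},\qquad\|g\|_{W^{\eta,p}}\le C\|g\|_{L^p}^{1-\eta}\|g\|_{W^{1,p}}^\eta.
\]
Both follow by complex interpolation between $\eta=0$ and $\eta=1$.

(F2) For every polynomial $g$, $\eta>0$ and $2\le p<\infty$, the variable $\|\wick g(z)\|_{W^{-\eta,p}}$ is moderate under $\nu$. Moreover, $\wick g(\pi^Kz)$ is Cauchy in $L^2(\nu^\infty;H^{-\eta})$; see \cite{DD}. Let us recall why. For a Wick monomial of degree $j$, the variance of $(-A)^{-\eta/2}\wick g(z)$ at a point is a multiple of $\sum_k(1+4\pi^2|k|^2)^{-\eta}\widehat{C_K^j}(k)$. The terms increase with $K$, and the limiting sum is finite because $C_\infty$ has only a logarithmic singularity. The variance of the difference between two cutoffs is the difference of these sums. Gaussian hypercontractivity gives the higher moments.

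(F3) (Nelson's estimate \cite[Chapter V]{Simon}.) Let $d=1$, let $U$ be a polynomial bounded from below, and set $\mathcal U(x)=\int\wick U(x)d\zeta$. Then $e^{-2\mathcal U}$ is bounded in $L^2(\nu)$, uniformly in $K$.

\begin{propo}\label{propo:2d}
Under the hypotheses of Theorem~\ref{theo:intro}, Assumptions~\ref{ass:F} and~\ref{ass:tail} hold with $s=1/3$.
\end{propo}

\begin{proof}
\emph{Assumption~\ref{ass:F}.} Let $\eta=1/(n(n+1))$ and $p=(n+1)/n\in(1,2)$. Set
\[
\Theta(z)=1+\sum_{|\mathbf j|<n}\|\Xi_{\mathbf j}(z)\|_{W^{-\eta,n+1}},
\]
which is moderate by (F2). We have $H^1\subset W^{\eta,2/\eta}$ and $(n-1)\eta/2+1/2\le1/p$. Hence (F1) gives $\|v^{\mathbf j}\psi\|_{W^{\eta,p}}\le C|v|_1^{|\mathbf j|}|\psi|_\eta$ for $|\mathbf j|<n$. By duality, $|\Xi_{\mathbf j}v^{\mathbf j}|_{-\eta}\le C\Theta|v|_1^{|\mathbf j|}$. Also $|\bar f(v)|\le C|v|_1^n$ by the Sobolev embedding. Since $\eta\le1/3$, this proves \eqref{eq:growth}.

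Set $\mathcal E=1+|v|_1^2+\|v\|_{L^{n+1}}^{n+1}$. A monomial $g$ in $v$ of degree at most $n$ satisfies $\|g\|_{L^p}\le\mathcal E^{n/(n+1)}$. Since $p<2$, it also satisfies $\|g\|_{W^{1,p}}\le C\mathcal E^{n/2}$. By (F1), $\|g\|_{W^{\eta,p}}\le C\mathcal E^{1-1/(2n+2)}$. Thus \eqref{eq:taylor} and Young's inequality give
\[
\langle F(z+v),v\rangle\le-c\|v\|_{L^{n+1}}^{n+1}+C\Theta\,\mathcal E^{1-1/(2n+2)}\le\tfrac12|v|_1^2+C\Theta^{2n+2},
\]
which is \eqref{eq:energy}.

\emph{Assumption~\ref{ass:tail} for $d=1$.} Write $f=-U'$. Then $F=-D\mathcal U$ on $H^K$, so $\mu_\star=\mathcal Z^{-1}e^{-2\mathcal U}\nu$. Jensen's inequality and (F3) give $c\le\mathcal Z\le C$. Split $\nu$ according to whether $d\nu/d\mu_\star=\mathcal Ze^{2\mathcal U}$ exceeds a level $L$. The invariance of $\mu_\star$ and (F3) give, for every Borel set $B$,
\[
\nu P_t(B)\le\nu\bigl(\mathcal Ze^{2\mathcal U}>L\bigr)+L\mu_\star(B)\le\nu\bigl(2\mathcal U>\log L-C\bigr)+CL\,\nu(B)^{1/2}.
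\]
Take $B=\{|F|_{-s}>r\}$. By \eqref{eq:growth} with $v=0$, one has $\nu(B)\le C\exp(-r^\theta)$. Choose $L=\exp(r^\theta/4)$. Since $|\mathcal U|$ is moderate by (F2), we obtain the required tail bound, uniformly in $t$.

\emph{Assumption~\ref{ass:tail} for cubic systems.} Take $X(0)=Z(0)\sim\nu$. By \eqref{eq:V}, the family $|V(t)|$ is moderate. We upgrade this to the norm $|\cdot|_{2/3}$.

Let $\Theta'=1+\sum_{|\mathbf j|\le2}\|\Xi_{\mathbf j}\|_{W^{-1/6,12}}$, which is moderate. We have $H^{2/3}\subset W^{1/6,4}$, $H^{1/3}\subset W^{1/6,12/5}$ and $\frac14+\frac14+\frac5{12}=\frac{11}{12}$. By (F1) and duality,
\begin{equation}\label{eq:quad}
\Bigl|\sum_{|\mathbf j|\le2}\Xi_{\mathbf j}v^{\mathbf j}\Bigr|_{-1/3}\le C\Theta'(1+|v|_{2/3})^2.
\end{equation}
The cubic term has a good sign. Indeed, if $p_t$ is the heat kernel on $\T^2$, then
\begin{align*}
\langle(I-e^{tA})v,\bar f(v)\rangle&=(1-e^{-t})\langle v,\bar f(v)\rangle\\
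&\quad+\frac{e^{-t}}2\iint p_t(\zeta-\zeta')\bigl(v(\zeta)-v(\zeta')\bigr)\cdot\bigl(\bar f(v(\zeta))-\bar f(v(\zeta'))\bigr)d\zeta d\zeta'\le0.
\end{align*}
Integrating against $t^{-5/3}dt$ gives $\langle(-A)^{2/3}v,\bar f(v)\rangle\le0$. Using \eqref{eq:quad}, then $|v|_{2/3}^2\le|v|^{6/5}|v|_{5/3}^{4/5}$ and Young's inequality, we find
\begin{align*}
\frac d{dt}|V|_{2/3}^2&\le-2|V|_{5/3}^2+C\Theta'(Z)|V|_{5/3}(1+|V|_{2/3})^2\\
&\le-|V|_{2/3}^2+C\Theta'(Z)^{10}(1+|V|)^{12}.
\end{align*}
Since $V(0)=0$, the family $|V(t)|_{2/3}$ is moderate. By \eqref{eq:taylor}, \eqref{eq:quad} and $H^{2/3}\subset L^6$, so is $|F(X(t))|_{-1/3}$.
\end{proof}

Theorem~\ref{theo:intro} follows from Proposition~\ref{propo:2d} and Theorem~\ref{theo:main}. By (F2), Corollary~\ref{cor:limit} applies as well. For $d=1$, the limit $\mu_\star^\infty$ is the $P(\Phi)_2$ measure. For systems, we take this limit as the definition of the invariant distribution of \eqref{eq:2d}.

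A non-gradient example, with $\R^2=\mathbb C$, is the Ginzburg--Landau nonlinearity $f(u)=b_0u-(1+ib_1)|u|^2u$, where $b_0\in\mathbb C$ and $0<|b_1|\le\sqrt3$. The monotonicity condition holds because $D\bar f(u)h\cdot h\le-(2-\sqrt{1+b_1^2})|u|^2|h|^2$.

\subsection{Two classes of equations with trace-class $Q$}

\begin{propo}
Assumptions~\ref{ass:F} and~\ref{ass:tail} hold with $F^K=\pi^KF$ in the following cases.
\begin{enumerate}
\item ${\rm Tr}(Q)<\infty$, and $F:H\to H$ is Borel with $|F(x)|\le C(1+|x|)$ and $\langle F(x),x\rangle\le\kappa_0\lambda_1|x|^2+C$ for some $\kappa_0<1$. Here $s=0$. This includes every $F$ with ${\rm Lip}(F)<\lambda_1$, as in \cite{BBDV}.
\item (Burgers--Huxley equation.) $A$ is the Dirichlet Laplacian on $(0,1)$ and $F(x)=\partial_\zeta(x^2)+f(x)$, where $f$ is Borel with $|f(u)|\le C(1+|u|^3)$ and $uf(u)\le C-cu^4$. Here $s=3/4$.
\end{enumerate}
\end{propo}

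\begin{proof}
Write $x=z+v$. In case (1), expand $\langle F(x),v\rangle=\langle F(x),x\rangle-\langle F(x),z\rangle$. Young's inequality gives Assumption~\ref{ass:F} with $\Phi=C(1+|z|^2)$. Assumption~\ref{ass:tail} follows from \eqref{eq:V}.

In case (2), $\Theta(z)=1+\|z\|_{L^\infty}+|z|_{1/4}$ is moderate, since $z$ is a conditional expectation of a multiple of the Brownian bridge. We have $f(x)v\le C(1+z^4)-\frac c2x^4$ and
\[
\langle\partial_\zeta(x^2),v\rangle=-\int z(2x-z)\,\partial_\zeta v\le\frac12|v|_1^2+\frac c2\int x^4+C\int z^4.
\]
This proves \eqref{eq:energy}. Next,
\[
|\partial_\zeta(x^2)|_{-3/4}\le C\|x^2\|_{H^{1/4}}\le C\|x\|_{L^\infty}|x|_{1/4},\qquad|f(x)|_{-3/4}\le C\|f(x)\|_{L^1}.
\]
Since $\|v\|_{L^\infty}\le C|v|^{1/2}|v|_1^{1/2}$ and $|v|_{1/4}\le|v|^{3/4}|v|_1^{1/4}$, we get
\begin{equation}\label{eq:BH}
|F(z+v)|_{-3/4}\le C\Theta(z)^3(1+|v|)^3(1+|v|_1)^{3/4},
\end{equation}
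and hence \eqref{eq:growth}. Take $X(0)=Z(0)\sim\nu$. By \eqref{eq:V}, $|V(t)|$ is moderate, and $m_p=\sup_t\||V(t)|_1\|_{L^p}$ is finite for each $K$. The mild formulation, the bound $|e^{tA}b|_1\le Ct^{\beta-1}e^{-\lambda_1t/2}|b|_{-s}$ and H\"older's inequality give
\[
m_p\le C\sup_t\bigl\|\Theta(Z(t))^3(1+|V(t)|)^3\bigr\|_{L^{4p}}(1+m_p)^{3/4}.
\]
Thus $|V(t)|_1$ is moderate, and \eqref{eq:BH} gives Assumption~\ref{ass:tail}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Fix $M>0$ and $T\in(0,\infty]$, and let $J=\dim H^K\ge2$. We consider Borel drifts with $|F|\le M$. The target is $P_T(0,\cdot)$ if $T<\infty$, and $\mu_\star$ if $T=\infty$. An algorithm may use any randomness and any computation, but it accesses $F$ only through point evaluations, chosen adaptively.

\begin{propo}\label{propo:lower}
There is $c>0$, depending only on $T,M,\lambda_1,\lambda_2$, with the following properties.
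\begin{enumerate}
\item An algorithm that always uses at most $n$ evaluations has error at least $c(4n+4)^{-(n+1)}$ in total variation for some $F$.
\item An algorithm that is exact for every $F$ uses, when $F=0$, at least $c\bigl(\sum_{k=2}^J\lambda_k^{-1}\bigr)^{1/2}-1$ evaluations on average.
\end{enumerate}
\end{propo}

For $T<\infty$, run the integrator of Remark~\ref{rem:bounded} with $\Dt=T/n$, and abort it if it needs more than $n$ evaluations. By \eqref{eq:N} and Chernoff's bound, its error is at most $Ce^{-cn}$. By (1), this is optimal up to a logarithm in the exponent. By (2), the error cannot be removed at a cost bounded in $K$ when ${\rm Tr}(Q)=\infty$, in particular in dimension two. The proof of (1) uses the polynomial method of query complexity; see \cite{Beals}.

\begin{proof}
Write $x_k=\langle x,e_k\rangle$. Take $F(x)=h(x_1)b$, where $b\perp e_1$ and $|b|\le M$. The random function $h$ is constant on the cells $[j\delta,(j+1)\delta)$, with independent Bernoulli values of parameter $p$.

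Shift time so that the target is the law at time $0$. The first coordinate is an Ornstein--Uhlenbeck process $Z_1$. Given $h$ and $Z_1$, the other coordinates at time $0$ are independent Gaussian variables, with variances $(1-e^{-2\lambda_kT})/(2\lambda_k)$ and means $b_kI_k$, where
\[
I_k=\int_0^Te^{-\lambda_kt}h(Z_1(-t))\,dt.
\]
For $t\ne t'$, the probability that $Z_1(-t)$ and $Z_1(-t')$ lie in the same cell tends to $0$ with $\delta$. Hence $I_k\to p\,\iota_k$ in $L^2$, where $\iota_k=(1-e^{-\lambda_kT})/\lambda_k$.

(1) Take $b=Me_2$ and $\varphi(x)=\exp(ix_2/(M\iota_2))$. Averaged over $h$, the expectation of $\varphi$ under the target tends to $ce^{ip}$ as $\delta\to0$, with $c>0$. The averaged expectation of $\varphi$ at the output is a polynomial in $p$ of degree at most $n$, because each run reads at most $n$ values of $h$. Its finite difference of order $n+1$ at the points $p=j/(n+1)$ therefore vanishes. If the error is at most $\varepsilon$ for all $F$, letting $\delta\to0$ gives $c|e^{i/(n+1)}-1|^{n+1}\le2^{n+1}\varepsilon$. This proves (1).

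(2) Let $\bar n$ be the mean number of evaluations for $F=0$, and let $n=\lfloor2\bar n\rfloor+1$. Let $E$ be the event that the run with $F=0$ uses at most $n$ evaluations, and let $Y$ be its output. Then $\PP(E)\ge1/2$. Set $p=1/(2n)$ and $\Lambda=\sum_{k=2}^J\lambda_k^{-1}$. For signs $\sigma=(\sigma_2,\dots,\sigma_J)$, take
\[
b_k=\sigma_kM(\lambda_k\Lambda)^{-1/2},\qquad B_\sigma=\{x:\ \sigma_kx_k<0\text{ for }2\le k\le J\}.
\]
Given a random seed in $E$, the run with drift $h(x_1)b$ sees only zeros with probability at least $(1-p)^n\ge1/2$, and it then returns $Y$. By exactness, $\frac12\PP(E,\,Y\in B_\sigma)$ is at most the averaged target probability of $B_\sigma$. Let $\delta\to0$, and use $\PP(\mathcal N(0,1)<-t)\le\frac12e^{-t/\sqrt2}$ for $t\ge0$. We obtain
\[
\tfrac12\PP(E,\,Y\in B_\sigma)\le2^{1-J}\exp\bigl(-pM(1-e^{-\lambda_1T})\sqrt\Lambda\bigr).
\]
The variable $Y$ has a density, so it lies almost surely in one of the $2^{J-1}$ sets $B_\sigma$. Summing over $\sigma$ gives $\frac14\le\exp(-pM(1-e^{-\lambda_1T})\sqrt\Lambda)$, that is, $n\ge c\sqrt\Lambda$.
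\end{proof}

\end{document}
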